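\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jn}{\langle n\rangle}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf Asymptotic stability of small solitons in the discrete nonlinear
Schr\"odinger equation with critically decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every small $\ell^2$ solution of the one-dimensional discrete
nonlinear Schr\"odinger equation, with septic or higher power and a potential
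having one eigenvalue, splits into a soliton and a free wave. The potential may
contain oscillating tails of size $1/|n|$ and an inverse-square remainder. Both
rates are critical for finiteness of the discrete spectrum. Resonances need to be
excluded at only one edge of the spectrum. For the defocusing ground state this
condition is also necessary: when it fails, two-frequency solutions accumulate at
every small soliton. For a nonpositive potential and a defocusing nonlinearity,
having exactly one eigenvalue is the only hypothesis needed. The proof replaces
Kato smoothing by a sector condition on the resolvent.
\end{abstract}

\section{Introduction}

The study of asymptotic stability of small solitons trapped by a potential goes
back to Soffer \& Weinstein \cite{SW}. It was carried to the energy space by
Gustafson, Nakanishi \& Tsai \cite{GNT} in three dimensions and by Mizumachi
\cite{Miz} in one dimension. We consider the corresponding problem for the
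discrete nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{dnls}
i\dot u_n=(Hu)_n+\gamma|u_n|^{2p}u_n,\qquad H=-\Delta+V,\qquad n\in\Z,
\end{equation}
where $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$, $\gamma=\pm1$ and $p\ge3$.

Suppose that $H$ has one eigenvalue. Kevrekidis, Pelinovsky \& Stefanov
\cite{KPS} proved asymptotic stability in $\ell^2$ for generic potentials with
$\sum\jn^{\sigma}|V_n|<\infty$ for some $\sigma>5$. Cuccagna \& Tarulli \cite{CT}
independently treated $\sigma=1$, with no resonance at either edge of the band
$[0,4]$, and also proved scattering. To our knowledge these remain the weakest
assumptions on $V$ in the literature. Later work lowered the power for localized
data (Mizumachi \& Pelinovsky \cite{MP}), allowed two eigenvalues (Cuccagna
\cite{C}, Maeda \cite{M1,M2}), or treated large solitons with $V=0$ (Maeda \&
Yoneda \cite{MY}). Linear dispersive estimates are known in the presence of
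resonances \cite{CT,EKT}. The stability proofs, however, need the radiation to be
locally square integrable in time, and this Kato smoothing property \cite{Kato}
fails for the linear flow at a resonance. For the difficulties that non-generic
potentials cause on the line, see \cite{Pol}.

We improve the theorems of \cite{KPS,CT} in three ways. First, $V$ may decay like
$1/|n|$ if it oscillates and like $1/n^2$ otherwise. Second, a resonance is
allowed at one edge of the band. Third, in the setting of \cite{KPS} the remaining
condition, at the other edge, is necessary and sufficient. The theorem applies to
all small data, with no relation between the sizes of the soliton and the
radiation. We do not lower the power $p\ge3$.

The decay rates are critical. For potentials of one sign, finiteness of the
discrete spectrum forces our inverse-square condition, by Hille's criterion
\cite{Hille}. In general, Damanik \& Killip \cite{DK} showed that it forces $V$ to
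be a summable sequence plus the difference derivative of a sequence $W$ with
$\sum_{|n|\le N}|n|W_n^2=O(\log N)$. Thus $W$ is of size at most $1/|n|$ on
average. We do not treat all such potentials, only those with finitely many
frequencies of oscillation.

The proof has two main ingredients. Where the resolvent of $H$ is unbounded, we
show that its numerical range lies, up to a bounded error, in a sector that avoids
the negative axis. Together with the monotonicity of the nonlinearity, this
controls the interaction between soliton and radiation. The argument is modelled
on Popov's frequency-domain method for Volterra equations, see \cite{NS}. The
second ingredient is an $L^8$ Strichartz estimate. It needs bounds on the growth
of generalized eigenfunctions, which we obtain by comparing $V$ with $-V$. This
comparison, and the resulting exponent $1/\sqrt2$, come from \cite{DK}.

Section 2 states the results and Section 3 derives the linear estimates.
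Section 4 proves stability, and Section 5 proves its failure in the resonant case.
Appendix A contains the analysis of the Jost solutions.

\section{Preliminaries and the main result}

We write $\ip uv=\sum u_n\bar v_n$, $\|u\|=\|u\|_{\ell^2}$ and
$\jn=(1+n^2)^{1/2}$. The space $\ell^1_1$ has norm $\sum\jn|u_n|$, and $\delta_m$
is the unit vector at site $m$. Constants in $\lesssim$ depend only on $V$ and
$p$. The potential is real, and we use the following assumptions.

\begin{itemize}
\item[(V1)] There are finitely many (possibly no) distinct
$\vartheta_j\in(0,\pi/2)$, and real $v_j\neq0$, $\varphi_j$, such that for $n\ne0$
$$
V_n=\sum_j\frac{v_j\cos(2\vartheta_jn+\varphi_j)}{|n|}+U_n,\qquad
\sup_{N\ge1}\,N\!\sum_{|n|\ge N}|U_n|<\infty .
$$
\item[(V2)] The \emph{focusing edge} $2+2\gamma$ is not resonant: for some $c>0$,
$$
|\ip{(H-2-2\gamma)\eta}{\eta}|\ge c\,(|\eta_0|^2+|\eta_1|^2)\quad\text{for all }
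\eta\in\ell^2,\ \eta\perp\psi .
$$
\item[(V3)] The spectrum of $H$ outside $[0,4]$ consists of one eigenvalue
$\omega_0$, with real normalized eigenvector $\psi$.
\end{itemize}

The eigenvalue is simple. It is an endpoint of the spectrum, so $\psi$ has no
zeros. Put $P_c=I-\ip\cdot\psi\psi$. Every $V\in\ell^1_1$ satisfies (V1) with
$U=V$.

\begin{remark}\label{rem-res}
{\rm For $V\in\ell^1_1$, (V2) is equivalent to the usual condition that
$Hh=(2+2\gamma)h$ has no nonzero bounded solution. By the symmetry \eqref{stag}
below, it suffices to check this at the edge $0$. If $h$ is a bounded solution,
then $\eta_n=\zeta(n/N)h_n$, with a smooth cutoff $\zeta$, has
$\ip{H\eta}\eta=O(1/N)$ and $\ip\eta\psi\to0$. So (V2) fails.

Conversely, let $\eta^j\perp\psi$ satisfy $\ip{H\eta^j}{\eta^j}\to0$ and
$|\eta^j_0|^2+|\eta_1^j|^2=1$. Then $H\eta^j\to0$, so a subsequence converges
pointwise to a solution $h\ne0$. Write $(\nabla\eta)_n=\eta_{n+1}-\eta_n$. The
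inequality $|\eta_n|^2\le2|\eta_0|^2+2|n|\|\nabla\eta\|^2$ and $V\in\ell^1_1$ show
that $\|\nabla\eta^j\|$ is bounded, so $\nabla h\in\ell^2$. At each end a solution
is either bounded or has $\nabla h$ tending to a nonzero limit. Hence $h$ is
bounded.}
\end{remark}

Let $\ell^2_\pm$ have the norms $\|u\|_\pm=\|e^{\pm\kappa|n|}u\|$. By the
Combes--Thomas estimate we can fix $\kappa>0$ so small that $\psi\in\ell^2_+$ and
$(H-\omega)^{-1}P_c$ is bounded on $\ell^2_+$ for $\omega$ near $\omega_0$. Put
$\NN(u)_n=|u_n|^{2p}u_n$.

\begin{lemma}[Small solitons]\label{lem-bif}
For small $a\in\mathbb C$ and $b=|a|^{2p}$, the equation
$H\Phi+\gamma\NN(\Phi)=\omega\Phi$ has a solution
$$
\Phi(a)=a\,(\psi+b\,\chi(b)),\qquad \omega(a)=\omega_0+\gamma b\,\varpi(b).
$$
Here $\chi(b)\in P_c\ell^2_+$ and $\varpi(b)>0$ are real and $C^1$ in $b$.
\end{lemma}

\begin{proof}
The equation is equivalent to $\varpi=\ip{\NN(\psi+b\chi)}{\psi}$ and
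$\chi=-\gamma(H-\omega_0-\gamma b\varpi)^{-1}P_c\NN(\psi+b\chi)$. Apply the
implicit function theorem at $b=0$.
\end{proof}

Equation \eqref{dnls} is an ordinary differential equation in $\ell^2$. It
conserves $\|u\|^2$ and
$E(u)=\ip{Hu}u+\frac\gamma{p+1}\sum|u_n|^{2p+2}$, so it is globally well posed. We
decompose a small solution as
\begin{equation}\label{dec}
u(t)=\Phi(a(t))+\eta(t),\qquad a=\ip u\psi,\qquad \eta\perp\psi .
\end{equation}
Let $S=L^\infty_t\ell^2\cap L^8_t\ell^8$. If $V\in\ell^1_1$, the norm of
$L^6_t\ell^\infty$ is included in $S$ as well.

\begin{theorem}[Asymptotic stability]\label{main}
Assume (V1)--(V3), $\gamma=\pm1$ and $p\ge3$. There are $\delta_*,C>0$ such that
every solution of \eqref{dnls} with $\|u(0)\|\le\delta_*$ satisfies
\begin{equation}\label{main-est}
\|\eta\|_{S(\R_+)}+\sup_{t\ge0}\big||a(t)|-|a(0)|\big|\le C\|\eta(0)\| .
\end{equation}
Moreover, there are $a_\infty\ge0$ and $u_+\in\ell^2$ such that
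$$
\lim_{t\to\infty}|a(t)|=a_\infty,\qquad
\lim_{t\to\infty}\|u(t)-\Phi(a(t))-e^{it\Delta}u_+\|=0 .
$$
\end{theorem}

If $\|u(0)-\Phi(a_0)\|\ll|a_0|$, then $a(t)$ stays away from zero. The phase
$-\arg a(t)$ and the frequency $\omega(a(t))$ are then $C^1$, and the frequency
tends to $\omega(a_\infty)\ne\omega_0$. By Remark \ref{rem-res}, this recovers the
asymptotic stability theorems of \cite{KPS,CT} for potentials with no resonance at
the edges.

\begin{corollary}\label{cor}
Let $\gamma=+1$ and $p\ge3$. The conclusions of Theorem \ref{main} hold for every
bounded $V\le0$ such that $H$ has exactly one point of spectrum below $0$.
\end{corollary}

\begin{theorem}[Necessity of (V2)]\label{converse}
Let $\gamma=+1$, $\omega_0<0$ and $p\ge3$. Assume (V1) and (V3), and suppose that
(V2) fails. Then for every small $a>0$ and every $\epsilon>0$ there is a solution
$u$ of \eqref{dnls} with
$$
\sup_t\|u(t)-e^{-i\omega(a)t}\Phi(a)\|<\epsilon
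$$
for which some $|u_n(t)|$ is periodic and not constant. Thus no small soliton is
asymptotically stable, even in the sense of pointwise convergence.
\end{theorem}

\begin{remark}
{\rm For $\gamma=+1$, Theorem \ref{main} covers the following potentials, none of
which satisfies the hypotheses of \cite{KPS,CT}.

(a) $V=-2\delta_0-2\delta_1$. It has one eigenvalue and the resonance
$(\dots,1,1,-1,-1,\dots)$ at $0$.

(b) $V_n=-c\jn^{-2}$ with $0<c\le\frac14$. Hardy's inequality on $\{\eta_0=0\}$
shows that there is only one eigenvalue.

(c) $V=-\delta_0+\epsilon V'$, where $V'_n=\cos(2\vartheta n+\varphi)/|n|$ for
$n\neq0$, $V_0'=0$, $0<\vartheta<\pi/2$, and $\epsilon\ne0$ is small. Summation by
parts and Hardy's inequality give $\pm V'\le C(-\Delta+\ip\cdot{\delta_0}\delta_0)$,
from which (V2) and (V3) follow.}
\end{remark}

\begin{remark}
{\rm The genericity assumption in \cite{KPS} is printed for the edge $0$ only. It
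has to be read at both edges, as is done in the numerical section of that paper.
Indeed, $V=-\delta_0+\frac12\delta_1$ has one eigenvalue and no resonance at $0$.
But $Hh=4h$ is solved by $h_n=(-1)^n$ for $n\le0$ and $h_n=2(-1)^n$ for $n\ge1$, so
Theorem \ref{converse} applies.}
\end{remark}

The substitution $u_n\mapsto(-1)^ne^{-4it}\bar u_n$ preserves the form of
\eqref{dnls}, maps free waves to free waves, and acts by
\begin{equation}\label{stag}
(V,\gamma,\omega_0)\mapsto(-V,-\gamma,4-\omega_0).
\end{equation}
It preserves (V1)--(V3). \emph{From now on $\gamma=+1$}, so that (V2) concerns the
edge $4$.

\section{Linear estimates}

\subsection{Resolvent estimates}

The singular energies form the finite set
$\Sigma=\{0,4\}\cup\{2\pm2\cos\vartheta_j\}$. Fix a small $\tau_0\in(0,1)$ and put
$I=(-\tau_0,4+\tau_0)\setminus\Sigma$. We say that $\tau$ is \emph{near}
$s\in\Sigma$ if $0<|\tau-s|<\tau_0$. We take $\tau_0$ so small that these
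neighbourhoods are disjoint and $\omega_0\notin\bar I$. Let
$$
\Pi(H)=\prod_{s\in\Sigma\setminus\{4\}}(H-s),\qquad L=\deg\Pi .
$$

\begin{lemma}\label{lem-rec}
Let $\tau\in\bar I$. Solutions of $Hh=\tau h$ grow at most like $e^{\kappa|n|/2}$.
For $y\in\ell^2_-$,
\begin{equation}\label{rec}
\|y\|_-\lesssim|y_0|+|y_1|+\|(H-\tau)y\|_-,\qquad
\|y\|_-\lesssim\sum_{|n|\le L}|y_n|+\|\Pi(H)y\|_- .
\end{equation}
For $F\in\ell^2_+$ there are solutions $w^\pm$ of $(H-\tau)w^\pm=F$, given by real
kernels, with $|w_n^\pm|\lesssim e^{-\kappa|n|}\|F\|_+$ for $\pm n\ge-1$.
\end{lemma}

\begin{proof}
Since $V_n\to0$ and $\tau_0$ is small, the transfer matrix from $m$ to $n$ has norm
$\lesssim e^{\kappa|n-m|/2}$. Let $\Gamma_\tau(\cdot,m)$ be the solution with
$\Gamma_\tau(m,m)=0$ and $\Gamma_\tau(m-1,m)=-1$. Variation of constants and
Young's inequality give the first bound in \eqref{rec}. Iterating it gives the
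second. Finally, take $w^+_n=\sum_{m>n}\Gamma_\tau(n,m)F_m$, and define $w^-$
symmetrically.
\end{proof}

For $\tau\in I$ write $\tau=2-2\cos\theta$, with $\theta$ in $(0,\pi)$,
$i(0,\infty)$ or $\pi+i(0,\infty)$, and set $k=|\sin\theta|$. Put
$\mu_j=|v_j|/(4\sin\vartheta_j)$. Fix $\beta_0\in(\frac1{\sqrt2}-\frac12,\frac14)$;
if $V\in\ell^1_1$, take $\beta_0=\frac17$ instead. Define a length $N$ and an
exponent $\beta$ by
$$
(N,\beta)=\begin{cases}
(|\tau-s|^{-1/2},\ \beta_0)&\text{near }s\in\{0,4\},\\
(|\tau-s|^{-1},\ \mu_j)&\text{near }s=2\pm2\cos\vartheta_j,\\
(1,\ 0)&\text{elsewhere.}
\end{cases}
$$
Near the edges $k\approx1/N$, and elsewhere $k\approx1$. Let
$K_\beta(x)=\min(x^{-\beta},x^{-1})$. For a sequence $y$ we write
${\bf y}=(y_0,y_1)$, and $\wedge$ denotes the determinant. The next lemma is proved
in Appendix A.

\begin{lemma}[Jost solutions]\label{lem-jost}
Assume (V1) and (V3).
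\begin{itemize}
\item[(i)] $\mu_j\le1/\sqrt8<3/8$, and no point of $\Sigma$ is an eigenvalue.
\item[(ii)] For $\tau\in I$ there are solutions $f^\pm$ of $Hf=\tau f$ with
\begin{equation}\label{jost}
|e^{-i\theta|n|}f^\pm_n-1|\lesssim K_\beta(\jn/N),\qquad \pm n\ge-1 .
\end{equation}
For $\tau\in I\cap(0,4)$ they extend continuously to nearby points of the upper
half-plane, where they decay at $\pm\infty$.
\item[(iii)] For each $s=2\pm2\cos\vartheta_j$ there are unit vectors
${\bf h}^\pm\in\R^2$ such that $|{\bf f}^\pm\wedge{\bf h}^\pm|\lesssim N^{-\mu_j}$
for $\tau$ near $s$.
\end{itemize}
\end{lemma}

For $\tau\in I\cap(0,4)$ we have $\Im(\bar f^\pm_nf^\pm_{n+1})=\pm k$, so $f^+$ and
$f^-$ are independent. Hence the kernel of $R(\tau)=(H-\tau-i0)^{-1}$ exists and is
continuous on $I$. By (i), $H$ is absolutely continuous on the range of $P_c$.

For $F\in\ell^2_+$ and $\tau\in I$, the sequence $y=R(\tau)P_cF$ satisfies
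$\ip y\psi=0$ and
\begin{equation}\label{rep}
y=c_\pm f^\pm+w^\pm,
\end{equation}
where $w^\pm$ is given by Lemma \ref{lem-rec} for $P_cF$. Put
$\alpha^2=|c_+|^2+|c_-|^2$. Summation by parts gives
\begin{equation}\label{flux}
\Im\ip yF=k\alpha^2\ \text{ for }\tau\in I\cap(0,4),\qquad
\Im\ip yF=0\ \text{ for }\tau\notin[0,4].
\end{equation}
For $\tau\notin I\cup\Sigma$ we set $k\alpha^2=0$. There the spectral theorem gives
\begin{equation}\label{far}
\|y\|\lesssim\langle\tau\rangle^{-1}\|F\| .
\end{equation}

\begin{lemma}[Sector condition]\label{lem-sector}
Assume (V1)--(V3). There is $\Lambda>0$ such that, for all real $\tau\notin\Sigma$,
\begin{equation}\label{sector}
Q_\tau(F):=\Re\ip yF+\Lambda\Im\ip yF+\Lambda\|F\|_+^2\gtrsim k\alpha^2+\|F\|_+^2,
\end{equation}
and
\begin{equation}\label{resb}
\|y\|_-\lesssim\big(1+\operatorname{dist}(\tau,\Sigma\setminus\{4\})^{-3/4}\big)\|F\|_+ .
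\end{equation}
\end{lemma}

\begin{proof}
We may assume $F=P_cF$, and by \eqref{far} that $\tau\in I$. Write
$\varrho=\|F\|_+$. From \eqref{jost} and \eqref{rep},
\begin{equation}\label{pt}
|y_n|\lesssim\alpha\big(1+(N/\jn)^\beta\big)+e^{-\kappa|n|}\varrho .
\end{equation}
Suppose that $k\alpha^2\lesssim|\ip yF|+\varrho^2$. This holds in the band by
\eqref{flux}, and it is proved below near the edges. Then \eqref{pt} gives
$\|y\|_-^2\lesssim N^{2\beta}k^{-1}(\|y\|_-\varrho+\varrho^2)$, so
$\|y\|_-\lesssim N^{2\beta}k^{-1}\varrho$. This is \eqref{resb}, except near $4$.
Away from $\Sigma$ it also gives \eqref{sector}. Three cases remain.

\emph{Near $0$.} Let first $\tau=-N^{-2}$. Then
$\Re\ip yF=\ip{Hy}y+N^{-2}\|y\|^2$. By \eqref{jost}, $|f_n^\pm|\gtrsim1$ for
$CN\le\pm n\le2CN$ if $C$ is large. Therefore
$N\alpha^2\lesssim\|y\|^2+\varrho^2$.

Now let $\tau=N^{-2}$. Take $\zeta_n=\zeta(n/N)$, where $\zeta$ is smooth,
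$0\le\zeta\le1$, $\zeta=1$ on $[-1,1]$ and $\zeta=0$ outside $[-2,2]$. The equation
for $y$ gives
$$
\ip{H\zeta y}{\zeta y}=\Re\ip{\zeta^2y}F+\tau\|\zeta y\|^2
+\sum_n(\zeta_{n+1}-\zeta_n)^2\Re(y_n\bar y_{n+1}).
$$
Since $2\beta<1$, \eqref{pt} gives
$\sum_{|n|\le2N+1}|y_n|^2\lesssim N\alpha^2+\varrho^2$. So the last two terms are
$O(k\alpha^2+\varrho^2)$. The exponential decay of $F$ and $\psi$ gives
\begin{equation}\label{tails}
|\ip{(1-\zeta^2)y}F|\lesssim k(\alpha+\varrho)\varrho,\qquad
|\ip{\zeta y}\psi|=|\ip{(1-\zeta)y}\psi|\lesssim k(\alpha+\varrho).
\end{equation}

Put $\tilde y=P_c(\zeta y)$ for $\tau>0$ and $\tilde y=y$ for $\tau<0$. Using
\eqref{flux}, we obtain in both cases
\begin{equation}\label{edge}
k\alpha^2+\ip{H\tilde y}{\tilde y}\lesssim\Re\ip yF+\Lambda\Im\ip yF+\Lambda\varrho^2
\end{equation}
for large $\Lambda$. Since $H\ge0$ on the range of $P_c$, \eqref{sector} follows.

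\emph{Near $4$.} The proof of \eqref{edge} did not use (V2). Applying it to $-V$
through \eqref{stag} yields
$$
k\alpha^2+\ip{(4-H)\tilde y}{\tilde y}\lesssim|\ip yF|+\varrho^2 .
$$
By (V2) and \eqref{tails}, the right side also bounds $|y_0|^2+|y_1|^2$. Then
\eqref{rec} gives $\|y\|_-^2\lesssim\|y\|_-\varrho+\varrho^2$. Thus
$\|y\|_-\lesssim\varrho$ and $k\alpha^2\lesssim\varrho^2$, which imply both claims.

\emph{Near $s=2\pm2\cos\vartheta_j$.} By \eqref{flux} it suffices to prove
$|\ip yF|\lesssim\alpha^2+\varrho^2$. From \eqref{rep} and Lemma \ref{lem-jost},
$$
|{\bf y}|\lesssim N^{\mu_j}\alpha+\varrho,\qquad
|{\bf y}\wedge{\bf h}^\pm|\lesssim\alpha+\varrho .
$$
If ${\bf h}^+$ and ${\bf h}^-$ are independent, then
$|{\bf y}|\lesssim\alpha+\varrho$, and \eqref{rec} finishes the proof.

Otherwise let $h$ be the real solution of $Hh=\tau h$ with ${\bf h}={\bf h}^+$. By
\eqref{rec} there is a scalar $c$ with
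$$
|c|\lesssim N^{\mu_j}\alpha+\varrho,\qquad \|y-ch\|_-\lesssim\alpha+\varrho .
$$
In Green's formula for $\ip Fh$, the terms $w^\pm$ contribute nothing at infinity.
Hence
$$
|\ip Fh|=|c_+{\bf f}^+\wedge{\bf h}-c_-{\bf f}^-\wedge{\bf h}|\lesssim N^{-\mu_j}\alpha .
$$
Thus $|\ip yF|\le|c||\ip Fh|+\|y-ch\|_-\varrho\lesssim\alpha^2+\varrho^2$.
\end{proof}

\subsection{Strichartz estimates}

We call $Y(t)$ \emph{asymptotically free} if $\|Y(t)-e^{it\Delta}Y_+\|\to0$ as
$t\to+\infty$ for some $Y_+\in\ell^2$. We use the free estimate
\begin{equation}\label{free}
\|e^{it\Delta}g\|_{L^8_t\ell^8\cap L^6_t\ell^\infty}\lesssim\|g\|,
\end{equation}
which follows from the $t^{-1/3}$ decay of the free kernel \cite{SK,KT}.

\begin{lemma}\label{lem-packet}
Suppose that $y_n(\tau)=c_\pm(\tau)f_n^\pm(\tau)+O(e^{-\kappa|n|}\varrho(\tau))$ for
$\pm n\ge0$ and $\tau\in I$. Let $\alpha^2=|c_+|^2+|c_-|^2$ and
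$Y(t)=\int_Ie^{-i\tau t}y(\tau)\,d\tau$. Then
$$
\|Y\|_{S(\R)}^2\lesssim\int_I(k\alpha^2+\varrho^2)\,d\tau,
$$
and $Y$ is asymptotically free when the right side is finite. The same holds if $y$
is supported in $(0,4)$ and $f^\pm$ is replaced by $\bar f^\pm$.
\end{lemma}

\begin{proof}
By \eqref{jost}, we have $y_n=1_{(0,4)}(\tau)\,c_\pm e^{i\theta|n|}+\rho_n$ with
$$
|\rho_n|\lesssim\alpha K_\beta(\jn/N)+e^{-\kappa|n|}\varrho .
$$
Outside the band we used $|e^{i\theta|n|}|\le e^{-c|n|/N}$.

Since $d\tau=2k\,d\theta$, the first term contributes, on each half-line, the
restriction of a free wave of squared norm $4\pi\int_0^4k|c_\pm|^2d\tau$. It is
bounded in $S$ by \eqref{free}. The velocities of this wave have one sign. By
non-stationary phase and density, its restriction to one of the two half-lines tends
to zero in $\ell^2$. So this contribution is asymptotically free.

It remains to treat $Z_n(t)=\int_Ie^{-i\tau t}\rho_n\,d\tau$. Consider the part of
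$I$ near one point of $\Sigma$. Split it into the sets $I_i$ on which
$2^i\le N<2^{i+1}$, and put $D_i^2=\int_{I_i}k\alpha^2d\tau$. Near an edge,
$|I_i|\lesssim2^{-2i}$ and $k\approx2^{-i}$. Near an interior point,
$|I_i|\lesssim2^{-i}$ and $k\approx1$. For $q\ge2$, the Hausdorff--Young and H\"older
inequalities bound the contribution to $\|Z_n\|_{L^q_t}$ by
\begin{equation}\label{hy}
\sum_i2^{-i/r}K_\beta(2^{-i}\jn)D_i+e^{-\kappa|n|}\|\varrho\|_{L^2},
\end{equation}
where $\frac1r=\frac12-\frac2q$ at an edge and $\frac1r=\frac12-\frac1q$ at an
interior point.

If $\beta<1/r$, the sequence $2^{m/r}K_\beta(2^m)$, $m\in\Z$, is summable. Grouping
$n$ dyadically and using Young's inequality, we see that the $\ell^r_n$ norm of
\eqref{hy} is $\lesssim\|D\|_{\ell^2}+\|\varrho\|_{L^2}$. The condition $\beta<1/r$
holds in each case that we need:
\begin{itemize}
\item for $q=\infty$, where $r=2$;
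\item for $q=8$, where $r=4$ at an edge and $r=8/3$ at an interior point;
\item for $q=6$ and $V\in\ell^1_1$, where $r=6$ and there are no interior points.
\end{itemize}
The part of $I$ away from $\Sigma$ gives a single term with $i=0$. In all cases
$r\le q$, so Minkowski's inequality gives the bound in $S$.

Finally, the case $q=\infty$ shows that $\|\rho_n\|_{L^1_\tau}\in\ell^2_n$. By the
Riemann--Lebesgue lemma and dominated convergence, $\|Z(t)\|\to0$. The proof for
$\bar f^\pm$ is the same.
\end{proof}

Define $\|z\|_{S_1}=\|z\|_S+\|\Pi(H)z\|_{L^2_t\ell^2_-}$.

\begin{proposition}\label{prop-str}
Under (V1)--(V3), $e^{-itH}P_cg$ is asymptotically free for every $g\in\ell^2$, and
$$
\|e^{-itH}P_cg\|_{S_1}\lesssim\|g\|,\qquad
\Big\|\int_0^te^{-i(t-s)H}P_cG(s)\,ds\Big\|_{S_1}\lesssim\|G\|_{L^{8/7}_t\ell^{8/7}} .
$$
\end{proposition}

\begin{proof}
For $g\in\ell^2_+$, Stone's formula reads
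$$
e^{-itH}P_cg=\frac1{2\pi i}\int_0^4e^{-i\tau t}
\Big(R(\tau)P_cg-\overline{R(\tau)P_c\bar g}\Big)d\tau .
$$
The terms $w^\pm$ of \eqref{rep} cancel in the difference. By \eqref{flux}, each of
the two remaining terms has $\int k\alpha^2d\tau=\pi\|P_cg\|^2$. Lemma
\ref{lem-packet} and density give the bound in $S$ and the asymptotic freedom.

Next, $\Pi(H)R(\tau)P_c-\Pi(\tau)R(\tau)P_c$ is $P_c$ times a polynomial in $H$ and
$\tau$. So \eqref{far} and \eqref{resb} give
\begin{equation}\label{PiR}
\sup_\tau\|\Pi(H)R(\tau)P_c\|_{\ell^2_+\to\ell^2_-}<\infty .
\end{equation}
The bound in $L^2_t\ell^2_-$ follows by $TT^*$ and Plancherel's theorem, as in
\cite{Kato}. The inhomogeneous estimate follows by duality and the Christ--Kiselev
lemma \cite{CK}, since all the time exponents in $S_1$ exceed $8/7$.
\end{proof}

\subsection{Time averaged estimates}

Let $\hat G(\tau)=\int e^{i\tau t}G(t)\,dt$. By \eqref{sector}, the functions
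$G\in L^2(\R;\ell^2_+)$ with
$$
\|G\|_\X^2:=\frac1{2\pi}\int_\R Q_\tau(\hat G(\tau))\,d\tau<\infty
$$
form a Hilbert space $\X$ embedded in $L^2_t\ell^2_+$. By \eqref{resb}, the space
$L^1_t\ell^2_+\cap L^2_t\ell^2_+$ is embedded in $\X$. Define
$$
\T G(t)=-\frac1{2\pi}\int_\R e^{-i\tau t}R(\tau)P_c\hat G(\tau)\,d\tau .
$$

\begin{lemma}\label{lem-T}
For $G\in\X$, the function $\T G$ is asymptotically free and
$\|\T G\|_{S_1}\lesssim\|G\|_\X$. If $G\in C([0,T];\ell^2_+)$ is extended by zero,
then $\T G(t)=-i\int_0^te^{-i(t-s)H}P_cG(s)\,ds$ for $t\ge0$, and
\begin{equation}\label{Xid}
\|G\|_\X^2=-\Re\int_0^T\ip{\T G}G\,dt+\frac\Lambda2\|\T G(T)\|^2
+\Lambda\|G\|^2_{L^2_t\ell^2_+}.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\in I$, use \eqref{rep}, \eqref{sector} and Lemma \ref{lem-packet}. By
\eqref{far}, the remaining frequencies contribute an element of
$L^2(\R;\ell^2)\cap C_0(\R;\ell^2)$ of norm $\lesssim\|G\|_{L^2_t\ell^2}$. The bound
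in $L^2_t\ell^2_-$ follows from \eqref{PiR}.

Let $y$ be the Duhamel integral, extended by zero to $t<0$. The Fourier transform of
$e^{-\epsilon t}y$ is $-(H-\tau-i\epsilon)^{-1}P_c\hat G(\tau+i\epsilon)$. By
\eqref{resb}, the matrix entries of $(H-z)^{-1}P_c$ are Cauchy transforms of
$L^{5/4}$ densities. They therefore converge in $L^{5/4}(\R)$ as
$\epsilon\downarrow0$. This proves $y=\T G$ when $G$ has finite support in $n$, and
the general case follows by truncation.

By Fubini's theorem,
$\int_0^T\ip yG\,dt=-\frac1{2\pi}\int\ip{R(\tau)P_c\hat G}{\hat G}\,d\tau$. Together
with $\frac d{dt}\|y\|^2=-2\Im\ip yG$, this gives \eqref{Xid}.
\end{proof}

The following estimate takes the place of Kato smoothing.

\begin{proposition}\label{prop-key}
Let $\eta\in C^1([0,T];P_c\ell^2)$ solve $i\dot\eta=H\eta+P_c(G_1+G_2)$, with
$G_1\in C([0,T];\ell^2_+)$ and $G_2\in C([0,T];\ell^{8/7})$. Put
$$
\M=\|\eta(0)\|+\|\eta(T)\|+\|G_1\|_{L^2_t\ell^2_+}+\|G_2\|_{L^{8/7}_t\ell^{8/7}} .
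$$
There are $c,C>0$, independent of $T$, such that
$$
c\big(\|\eta\|_{S_1(0,T)}^2+\|1_{[0,T]}G_1\|_\X^2\big)
+\Re\int_0^T\ip\eta{G_1}\,dt\le C\M^2 .
$$
\end{proposition}

\begin{proof}
Extend $G_1$ by zero, and put $y=\T G_1$ and $z=\eta-y$. Proposition \ref{prop-str}
gives $\|z\|_{S_1}\lesssim\M$, and hence $\|y(T)\|\lesssim\M$. Let
$$
y^*(s)=\int_s^Te^{-i(s-t)H}P_cG_1(t)\,dt=i\big(e^{-i(s-T)H}y(T)-y(s)\big).
$$
Then $\|y^*(0)\|\lesssim\M$ and $\|y^*\|_{L^8_t\ell^8}\lesssim\M+\|G_1\|_\X$.
Duhamel's formula for $z$ gives
$$
\Big|\int_0^T\ip z{G_1}dt\Big|
=\Big|\ip{\eta(0)}{y^*(0)}-i\int_0^T\ip{G_2}{y^*}ds\Big|
\lesssim\M(\M+\|G_1\|_\X).
$$
Inserting $y=\eta-z$ in \eqref{Xid}, we obtain
$$
\|G_1\|_\X^2+\Re\int_0^T\ip\eta{G_1}\,dt\le C\M(\M+\|G_1\|_\X).
$$
The claim follows, since $\|\eta\|_{S_1}\lesssim\M+\|G_1\|_\X$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\delta=\|u(0)\|$ and $d=\|\eta(0)\|$. Conservation of mass gives
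$|a|+\|\eta\|\lesssim\delta$. Let $F=\NN(\Phi+\eta)-\NN(\Phi)$. Projecting
\eqref{dnls} on $\psi$ gives $i\dot a=\omega(a)a+\ip F\psi$. Gauge invariance gives
$D\Phi(a)[ia]=i\Phi(a)$, where $D$ is the real derivative. Therefore
\begin{equation}\label{eta}
i\dot\eta=H\eta+P_c(G_1+G_2),\qquad G_1=F-\NN(\eta)+G_0,\qquad G_2=\NN(\eta),
\end{equation}
where $G_0=-iD(\Phi(a)-a\psi)[-i\ip F\psi]$. Recall that $b=|a|^{2p}$. We have
$|F-\NN(\eta)|\lesssim|\Phi|^{2p}|\eta|+|\Phi||\eta|^{2p}$, so Lemma \ref{lem-bif}
gives
\begin{equation}\label{G}
\|G_0\|_+\lesssim b\big(b\|\eta\|_-+\|\eta\|_{\ell^\infty}^{2p+1}\big),\qquad
\|G_1\|_+\lesssim b\|\eta\|_-+\|\eta\|_{\ell^\infty}^{2p}.
\end{equation}
On an interval $[0,T]$ we use the quantities
$$
M_1=\|\eta\|_{S(0,T)},\qquad M_2=\Big(\int_0^Tb\,\|\eta\|_-^2\,dt\Big)^{1/2}.
$$
The weight $b(t)$ in $M_2$ is allowed to vanish.

\medskip
{\bf Estimate for $\|\eta(t)\|$:} The mass $m=\|\Phi(a)\|^2$ is a $C^1$ function of
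$|a|^2$ with derivative close to $1$. Write $E(\Phi(a))=e(m)$. The stationary
equation gives $e'(m)=\omega(a)$, so $e'$ is Lipschitz. Since $\Phi(a)$ is a critical
point of $E-\omega(a)\|\cdot\|^2$,
$$
E(u)-\omega\|u\|^2=e(m)-\omega m+\ip{(H-\omega_0)\eta}\eta+O(\delta^2\|\eta\|^2).
$$
Also $\|u\|^2-m=O(\delta\|\eta\|)$, so
$$
e(\|u\|^2)-\omega\|u\|^2=e(m)-\omega m+O(\delta^2\|\eta\|^2).
$$
The operator $H-\omega_0$ is definite on the range of $P_c$. Subtracting, we find
that the conserved quantity $|E(u)-e(\|u\|^2)|$ is comparable to $\|\eta\|^2$. Thus
\begin{equation}\label{orb}
\|\eta(t)\|\lesssim d .
\end{equation}
It follows that $\big||a(t)|^2-|a(0)|^2\big|\lesssim\delta d$. Since
$\delta\lesssim|a(0)|+d$, this gives the bound on $|a|$ in \eqref{main-est}.

\medskip
{\bf Estimates for $M_1$ and $M_2$:} Suppose that $M_1\le1$. For $q\ge8$ we have
$\|\eta\|_{L^q_t\ell^q}\lesssim M_1$. As $p\ge3$, this gives
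$\|G_2\|_{L^{8/7}_t\ell^{8/7}}\lesssim M_1^{2p+1}$. By \eqref{G} and \eqref{orb}, the
quantity $\M$ of Proposition \ref{prop-key} satisfies
\begin{equation}\label{Mb}
\M\lesssim d+\delta^pM_2+M_1^{2p}.
\end{equation}

The nonlinearity is monotone:
$$
\Re(F_n\bar\eta_n)\ge|\eta_n|^2\int_0^1|\Phi_n+s\eta_n|^{2p}ds
\gtrsim|\Phi_n|^{2p}|\eta_n|^2 .
$$
Since $\psi$ has no zeros, $|\Phi_n|^{2p}\gtrsim b$ for $|n|\le L$. The terms
$\NN(\eta)$ and $G_0$ in $G_1$ are estimated by \eqref{G} and the Cauchy--Schwarz
inequality. We obtain
\begin{equation}\label{mono}
\Re\int_0^T\ip\eta{G_1}dt\ge c\int_0^Tb\sum_{|n|\le L}|\eta_n|^2dt
-C\big(M_1^{2p+2}+\delta^{2p}M_2^2\big).
\end{equation}
On the other hand, \eqref{rec} gives
\begin{equation}\label{M2}
M_2^2\lesssim\int_0^Tb\sum_{|n|\le L}|\eta_n|^2dt+\delta^{2p}\|\eta\|_{S_1(0,T)}^2 .
\end{equation}
Combining Proposition \ref{prop-key} with \eqref{Mb}--\eqref{M2}, we arrive at
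$$
M_1^2+M_2^2+\|1_{[0,T]}G_1\|_\X^2\lesssim d^2+\delta^{2p}M_2^2+M_1^{2p+2}.
$$
For small $\delta$ the term $\delta^{2p}M_2^2$ is absorbed. The norm $M_1$ is
continuous in $T$ and equals $d$ at $T=0$. By continuation,
\begin{equation}\label{final}
M_1+M_2+\|1_{[0,T]}G_1\|_\X\lesssim d\qquad\text{for all }T>0 .
\end{equation}
This proves \eqref{main-est}.

\medskip
{\bf Convergence:} Extend $G_1$ by zero to $t<0$. By \eqref{final}, the truncations
$1_{[0,T]}G_1$ are bounded in $\X$ and converge to $G_1$ in $L^2_t\ell^2_+$. So they
converge weakly in $\X$. For fixed $t$, the map $G\mapsto\T G(t)$ is bounded from
$\X$ to $\ell^2$. Hence the Duhamel term of $G_1$ in \eqref{eta} equals $\T G_1$,
which is asymptotically free by Lemma \ref{lem-T}.

Let $z=\eta-\T G_1$. Since $G_2\in L^{8/7}(\R_+;\ell^{8/7})$, Proposition
\ref{prop-str} shows that $e^{itH}z(t)$ converges in $\ell^2$. By the same
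proposition, $z$ is asymptotically free. Thus $\|\eta(t)-e^{it\Delta}u_+\|\to0$ for
some $u_+\in\ell^2$.

In particular $\eta(t)\rightharpoonup0$. As $\Phi(a(t))$ stays in a compact set,
$\ip\Phi\eta\to0$. Conservation of mass now gives
$\|\Phi(a(t))\|^2\to\delta^2-\|u_+\|^2$, so $|a(t)|$ converges. \qed

\section{Proof of Theorem \ref{converse}}

The soliton pushes the resonance out of the band and creates an internal mode, as in
the edge bifurcation of \cite{KPCP}. The harmonics of this mode miss the band, so it
cannot radiate. For potentials with two eigenvalues, this mechanism was studied in
\cite{C,M1}; see also \cite{JA}.

Fix a small $a>0$. Put $\phi=\Phi(a)$, $\omega=\omega(a)<0$ and $W=|\phi|^{2p}$, so
that $0\le W_n\lesssim be^{-2\kappa|n|}$. Since $W\ge0$, the operator $H+W$ has at
most one negative eigenvalue. So $\phi$ is its ground state and has no zeros.

We look for solutions $u(t)=e^{-i\omega t}(\phi+x(\nu t))$ with
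$x(\sigma)=\sum_{j\in\Z}x_je^{-ij\sigma}$ and real sequences $x_j$. Let
$\mathcal H^s$ be the real space of such functions in $H^s(\R/2\pi\Z;\ell^2)$. We must
solve
$$
\mathcal F(\nu,x):=(H-\omega)(\phi+x)+\NN(\phi+x)-i\nu x'=0 .
$$
The map $\mathcal F:\R\times\mathcal H^1\to\mathcal H^0$ is $C^2$, and
$\mathcal F(\nu,0)=0$. Its linearization $\mathcal L_\nu$ at $x=0$ is symmetric and
is given by
$$
(\mathcal L_\nu x)_j=(A-j\nu)x_j+Bx_{-j},\qquad A=H-\omega+(p+1)W,\qquad B=pW .
$$
We restrict $\nu$ to the interval
$[4-\omega,\,4-\omega+(p+1)\|W\|_{\ell^\infty}]$. Then $\nu>4$ and
$0\le A\le\nu+Cb$.

\medskip
{\bf The blocks $|j|\ne1$:} The operator $H+W-\omega$ is nonnegative, with an isolated
simple kernel spanned by $\phi$. Since $\ip{W\phi}\phi>0$, the block $A+B$ for $j=0$
is positive definite. For $j\ge2$ we have $A-j\nu\le-(j-1)\nu+Cb$ and
$A+j\nu\ge j\nu$, while $\|B\|\lesssim b$. So the block acting on $(x_j,x_{-j})$ has
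an inverse of norm $O(1/j)$.

\medskip
{\bf The block $|j|=1$:} Eliminating $x_{-1}$ leaves the operator
$H_\nu-\omega-\nu$, where
$$
H_\nu=H+(p+1)W-B(A+\nu)^{-1}B .
$$
This is a compact perturbation of $H$, and $H+pW\le H_\nu\le H+(p+1)W$ for small $a$.
Since (V2) fails and $W_0,W_1>0$, the operator $H+pW$ has spectrum above $4$. Hence
the top of the spectrum of $H_\nu$ is an isolated eigenvalue
$$
\lambda(\nu)\in\big(4,\ 4+(p+1)\|W\|_{\ell^\infty}\big].
$$
It is continuous in $\nu$. By the intermediate value theorem,
$\lambda(\nu_*)=\omega+\nu_*$ for some $\nu_*$ in our interval.

This eigenvalue is simple. To see this, let $q(\eta)=\ip{(4-H)\eta}\eta\ge0$. Suppose
that $\eta_0=0$, and let $\eta^\pm$ be the restrictions of $\eta$ to $\pm n>0$. Then
$q(\eta)=q(\eta^+)+q(\eta^-)$ and
$$
|\eta_1|^2=|\ip{(4-H)\eta^+}{\delta_0}|^2\le q(\delta_0)\,q(\eta^+).
$$
Also $\|(4-H)\eta\|^2\lesssim q(\eta)$. By \eqref{rec},
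$\|\eta\|_-^2\lesssim q(\eta)$. So for small $a$ the form of $H+(p+1)W-4$ is
nonpositive on $\{\eta_0=0\}$, a subspace of codimension one. Simplicity follows from
the min-max principle.

\medskip
{\bf Bifurcation:} We have shown that $\mathcal L_{\nu_*}$ is Fredholm of index zero.
Its kernel is spanned by $\xi=\xi_1e^{-i\sigma}+\xi_{-1}e^{i\sigma}$, where
$\xi_{-1}=-(A+\nu_*)^{-1}B\xi_1$. Its range is $\xi^\perp$. Since
$\|\xi_{-1}\|\lesssim b\|\xi_1\|$, the pairing of
$\partial_\nu\mathcal L_\nu\xi$ with $\xi$, which is proportional to
$\|\xi_{-1}\|^2-\|\xi_1\|^2$, is not zero.

These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}. It provides
zeros $(\nu(s),x(s))$ of $\mathcal F$ with $\nu(s)\to\nu_*$ and $x(s)=s\xi+o(s)$ in
$\mathcal H^1$ as $s\to0$. The corresponding solutions satisfy
$$
|u_n(t)|^2=\phi_n^2+2s\,\phi_n(\xi_1+\xi_{-1})_n\cos(\nu(s)t)+o(s),
$$
uniformly in $t$. As $\xi_1+\xi_{-1}\ne0$ and $\phi$ has no zeros, some $|u_n|$ is
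periodic and not constant for all small $s\neq0$. \qed

\appendix
\section{Proof of Lemma \ref{lem-jost} and Corollary \ref{cor}}

It suffices to work on the right half-line, since (V1) is invariant under
$n\mapsto-n$. By \eqref{stag}, statements near $4$ follow from those near $0$.

\subsection{Solutions at the edges}

Since $H$ has finitely many negative eigenvalues, every nonzero real solution of
$Hg=0$ has a fixed strict sign for $n\ge n_0$, for some $n_0$ \cite[Chapter 4]{T}.
Take such a solution $g>0$ and put $A_n=g_{n+1}/g_n-1>-1$. Then
\begin{equation}\label{ric}
A_n-A_{n-1}+\frac{A_{n-1}^2}{1+A_{n-1}}=V_n .
\end{equation}
By (V1), $|\sum_{l>n}V_l|\le C_1/n$. Summing \eqref{ric} and using $A_n>-1$, we see
that $s_n=\sum_{l\ge n}A_l^2/(1+A_l)$ is finite. Hence $A_n\to0$ and
\begin{equation}\label{As}
A_n=s_n-\sum_{l>n}V_l .
\end{equation}

Suppose that $s_{2n}\ge2C_1/n$ for some large $n$. For $n\le l\le2n$ we then have
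$A_l\ge s_l/2$. So $s_l-s_{l+1}\ge s_l^2/8$, and $1/s_{l+1}-1/s_l\ge1/8$. Summing
gives $s_{2n}\le8/n$. In either case $s_n+|A_n|\lesssim1/n$.

Now multiply \eqref{ric} by its index and sum by parts. Uniformly in $n_0\le n\le m$,
\begin{equation}\label{sumrule}
\sum_{l=n}^{m}l\Big(A_l-\frac1{2l}\Big)^2
=\frac14\log\frac mn+\sum_{l=n}^mlV_l+O(1).
\end{equation}
By (V3) and \eqref{stag}, the same identity holds for $-V$, with a sequence $A'_l$ in
place of $A_l$. Adding the two identities, we get
\begin{equation}\label{both}
\sum_{l=n}^{m}l\Big[\Big(A_l-\frac1{2l}\Big)^2+\Big(A'_l-\frac1{2l}\Big)^2\Big]
=\frac12\log\frac mn+O(1).
\end{equation}
Since $\log(g_m/g_n)=\sum_{l=n}^mA_l+O(1)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gr}
(m/n)^{1/2-\nu}\lesssim g_m/g_n\lesssim(m/n)^{1/2+\nu},\qquad \nu=1/\sqrt2 .
\end{equation}
If $V\in\ell^1_1$, then \eqref{sumrule} gives \eqref{gr} with $\nu=1/2$. In particular
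$g\notin\ell^2$, so the edges are not eigenvalues.

Any other solution of $Hh=0$ satisfies
$$
h_n=g_n\Big(\frac{h_m}{g_m}-(g_mh_{m+1}-g_{m+1}h_m)\sum_{l=n}^{m-1}\frac1{g_lg_{l+1}}\Big).
$$
By \eqref{gr}, $g_ng_m/g_l^2\lesssim(m/l)(m/n)^{\nu-1/2}$ for $n\le l\le m$. Since
$\beta_0>\nu-\frac12$, the logarithm produced by the sum is absorbed, and
\begin{equation}\label{edgeT}
|h_n|\lesssim(m/n)^{\beta_0}\big(|h_m|+m|h_{m+1}-h_m|\big),\qquad n_0\le n\le m .
\end{equation}

\subsection{Solutions at the interior singular energies}

We first bound $\mu_j$. Let
$$
o_l=\sum_j\frac{v_j\sin(2\vartheta_jl+\vartheta_j+\varphi_j)}{2l\sin\vartheta_j}.
$$
By \eqref{As} and (V1), $A_l-\frac1{2l}=o_l+r_l$, where $r_l\to0$ and
$\sum_{l\ge n}|r_{l+1}-r_l|\lesssim1/n$. The sequence $lo_l$ has bounded partial sums,
so $\sum_{l=n}^mlo_lr_l=O(1)$. The same holds for $A'$, with $-o_l$ in place of $o_l$.
Moreover,
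$$
\sum_{l=n}^ml\,o_l^2=2\sum_j\mu_j^2\,\log\frac mn+O(1).
$$
Hence \eqref{both} gives $4\sum_j\mu_j^2\le\frac12$, so $\mu_j\le1/\sqrt8$.

Let $s=2-2\cos\theta$ with $\theta=\vartheta_j$ or $\theta=\pi-\vartheta_j$. Write a
solution of $Hh=sh$ as $h_l=C_n^1e^{i\theta l}+C_n^2e^{-i\theta l}$ for $l=n,n+1$.
Then
$$
C_n-C_{n-1}=\frac{V_n}{2i\sin\theta}
\begin{pmatrix}1&e^{-2i\theta n}\\-e^{2i\theta n}&-1\end{pmatrix}C_{n-1}
=\Big(\frac{\mathcal B+\mathcal O_n}{n}+O(|U_n|)\Big)C_{n-1}.
$$
Here $\mathcal B$ is a constant matrix with eigenvalues $\pm\mu_j$, and $\mathcal O_n$
is a trigonometric polynomial with bounded partial sums $\tilde{\mathcal O}_n$. The
substitution $C_n=(I+\tilde{\mathcal O}_n/n)C'_n$ gives
$C_n'=(I+\mathcal B/n+\mathcal R_n)C'_{n-1}$ with $\sum\|\mathcal R_n\|<\infty$.

By Levinson's theorem for difference systems \cite{BL}, this system has solutions
asymptotic to $n^{\pm\mu_j}$ times the eigenvectors of $\mathcal B$. So $Hh=sh$ has
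two solutions with $|h_n|+|h_{n+1}|\approx n^{\pm\mu_j}$. The decaying one is unique
up to a factor. We take it real, with $|{\bf h}|=1$, and call it $h^+$. It is not in
$\ell^2$, which completes the proof of (i). Since the Wronskian is constant, every
solution satisfies
\begin{equation}\label{intT}
|h_n|\lesssim(m/n)^{\mu_j}(|h_m|+|h_{m+1}|),\qquad1\le n\le m .
\end{equation}

\subsection{Proof of (ii) and (iii)}

Let $\tau\in I$ and $D_j^\pm(\theta)=2\cos(\theta\pm2\vartheta_j)-2\cos\theta$. Then
$|D_j^\pm|=4\sin\vartheta_j\,|\sin(\theta\pm\vartheta_j)|\gtrsim1/(kN)$. Define
$$
E_n(\theta)=e^{i\theta n}\Big(1+\frac1n\sum_{j,\pm}
\frac{v_je^{\pm i(2\vartheta_jn+\varphi_j)}}{2D_j^\pm(\theta)}\Big).
$$
Let $M=\lceil C_0N\rceil$ with $C_0\ge n_0$ large. For $n\ge M$, direct substitution
gives
$$
|((H-\tau)E(\pm\theta))_n|\lesssim|e^{\pm i\theta n}|\,(kNn^{-2}+|U_n|).
$$
The Wronskian of $E(\theta)$ and $E(-\theta)$ is $-2i\sin\theta+O(kN/n)$, so its
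modulus is comparable to $k$.

Write a solution as $f_l=X_nE_l(\theta)+Y_nE_l(-\theta)$ for $l=n,n+1$. By Cramer's
rule,
$$
|X_n-X_{n-1}|+|e^{-2i\theta n}(Y_n-Y_{n-1})|
\le\epsilon_n\big(|X_{n-1}|+|e^{-2i\theta(n-1)}Y_{n-1}|\big),
$$
where $\epsilon_n\lesssim Nn^{-2}+|U_n|/k$. By (V1),
$\sum_{l\ge n}\epsilon_l\lesssim N/n$. Since $|e^{2i\theta}|\le1$, we may sum these
linear equations from infinity and apply the contraction principle. This produces a
solution $f^+$ with
$$
|X_n-1|+|e^{-2i\theta n}Y_n|\lesssim N/n,\qquad n\ge M .
$$
This is \eqref{jost} for $n\ge M$. The construction is continuous in $\theta$. It also
applies to $\Im\theta>0$ near each point corresponding to $I\cap(0,4)$.

Near $\tau=0$ we have
$|E_{M+1}(\pm\theta)-E_M(\pm\theta)|\lesssim1/M$, and so
$|f^+_M|+M|f^+_{M+1}-f^+_M|\lesssim1$.

For $n_0\le n\le M$ and $\tau$ near $s\in\Sigma\setminus\{4\}$, we write
$$
f^+_n=h_n+(\tau-s)\sum_{m=n+1}^M\Gamma_s(n,m)f^+_m,
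$$
where $Hh=sh$ and $h$ agrees with $f^+$ at $M$ and $M+1$. By \eqref{edgeT} and
\eqref{intT}, $|h_n|\lesssim(M/n)^\beta$. By the same bounds,
$|\Gamma_s(n,m)|\lesssim m(m/n)^\beta$ if $s=0$, and
$|\Gamma_s(n,m)|\lesssim(m/n)^\beta$ at an interior point. In both cases, by the
definition of $N$,
$$
n^\beta|f_n^+|\lesssim M^\beta+\frac1M\sum_{m=n+1}^Mm^\beta|f_m^+| .
$$
Gronwall's inequality gives $|f_n^+|\lesssim(N/n)^\beta$. The boundedly many remaining
sites are covered by the recurrence, as are all $n\le M$ when $N=1$. This proves (ii).

For (iii), let $\mathcal W_n=f_n^+h^+_{n+1}-f^+_{n+1}h_n^+$. Then
$\mathcal W_n-\mathcal W_{n-1}=(\tau-s)f_n^+h_n^+$ and
$|\mathcal W_M|\lesssim N^{-\mu_j}$. Since $2\mu_j<1$,
$$
|{\bf f}^+\wedge{\bf h}^+|=|\mathcal W_0|\lesssim N^{-\mu_j}
+\frac1N\sum_{n=1}^M(N/n)^{\mu_j}n^{-\mu_j}\lesssim N^{-\mu_j}. \qquad\qed
$$

\subsection{Proof of Corollary \ref{cor}}

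Since $V\le0$, we have $H\le4$, so (V3) holds. As $V\ne0$, the form
$$
\ip{(4-H)\eta}\eta=\sum|\eta_{n+1}+\eta_n|^2+\sum|V_n||\eta_n|^2
$$
controls $|\eta_0|^2+|\eta_1|^2$. This is (V2).

For (V1) we follow Hille's argument \cite{Hille}. Let $g>0$ solve $Hg=0$ for
$n\ge n_0$. Summing \eqref{ric} and using $A_n>-1$ shows that $\sum_{l>n_0}|V_l|$ and
$s_{n_0}$ are finite. So \eqref{As} holds, and it gives $\sum_{l>n}|V_l|\le A_n$. Since
$\Delta g=Vg\le0$, the positive sequence $g$ is concave, and therefore
$A_n\le1/(n-n_0)$. The same argument applies on the left half-line, so (V1) holds with
$U=V$. \qed

\end{document}
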